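\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\e{\mathbf e}
\def\eps{\varepsilon}
\def\Gr{\operatorname{Gr}}
\def\grad{\operatorname{grad}}
\newcommand{\st}[2]{\medskip\noindent{\em #1: #2}\medskip}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\esq}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf The variance of the spectrum at infinity\\ of a tame polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f:\C^n\to\C$ be a tame polynomial and let $\alpha_1\le\dots\le\alpha_\mu$ be the spectrum of its limit mixed Hodge structure at infinity. Dimca conjectured that the variance of these numbers is at least $(\alpha_\mu-\alpha_1)/12$. We decide the conjecture for every $n$. It is true for $n\le2$, with no assumption on the Newton polygon. It is false for all $n\ge3$, and already for $x+(x^3+y^3+z^4)^2$.
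\end{abstract}

\section{Introduction}

We consider a polynomial $f:\C^n\to\C$ and its fibers $X_t=f^{-1}(t)$ for $|t|$ large.

\smallskip
\noindent{\it Hypothesis 1.} The polynomial $f$ is tame in the sense of Broughton \cite{Bro}: $\|\grad f\|$ is bounded below by a positive constant outside a compact set. The sum $\mu$ of its Milnor numbers is not zero.
\smallskip

Then $X_t$ has the homotopy type of a bouquet of $\mu$ spheres of dimension $n-1$ \cite{Bro}. Its cohomology has a limit mixed Hodge structure (MHS) at $t=\infty$ \cite{EZ,SZ}. Together with the monodromy, this structure defines rational numbers $0<\alpha_1\le\dots\le\alpha_\mu<n$, symmetric about $n/2$, which form the spectrum at infinity \cite{Sab}. Dimca \cite{Di} conjectured the inequality
\begin{equation}\label{conj}
V(f):=\frac1\mu\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2\ \ge\ \frac{\alpha_\mu-\alpha_1}{12}.
\end{equation}

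The question goes back to Hertling \cite{He}, who conjectured the opposite inequality for the spectrum of an isolated singularity. For a quasi-homogeneous polynomial the two spectra coincide and equality holds \cite{He,Di}. Hertling's inequality was proved for irreducible plane curves by M.~Saito \cite{Sa1} and for all plane curves by Br\'elivet \cite{Br2}. At infinity, Br\'elivet \cite{Br1} proved (\ref{conj}) for polynomials in two variables which are convenient and nondegenerate for their Newton polygon. The recent preprint \cite{GSV} also concerns the variance of spectra; I know it only in part, and nothing below depends on it. Our result is the following.

\st{Theorem}{i) Inequality (\ref{conj}) holds for every tame polynomial in at most two variables.

ii) For each $M\ge2$ the polynomial $f=x+(x^3+y^3+z^4)^M$ is tame, $\mu=18M-6$, and
$$V(f)=\frac{17M-10}{72M}\ <\ \frac{18M-11}{72M}=\frac{\alpha_\mu-\alpha_1}{12}.$$
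Adding squares of new variables gives tame counterexamples for all $n\ge3$.}

The conjecture may also be read for the larger class of weakly tame polynomials \cite{NS}. In that class it fails already for $n=2$, as the example $xy+y^2+x^2y^3$ shows.

The paper is arranged as follows. Part (ii) is proved in \S2, where the fiber at infinity is identified with a smoothing of an explicit singular surface. Part (i) is proved in \S3. There we write the spectrum as a sum over the edges of a tree (\S3.1, \S3.2). The key lemma (\S3.3) shows that a certain quantity is monotone along each edge, and the theorem follows by two inductions on the tree (\S3.4). The weakly tame example is in \S3.5. The two sections are independent, and the reader may wish to begin with the thirty spectral numbers listed at the end of \S2.

\subsection{Preliminaries on the spectrum}

\paragraph{Conventions.} We write $\e(\alpha)=\exp(2\pi i\alpha)$ and $\alpha=\lfloor\alpha\rfloor+\{\alpha\}$. Let $T$ be the pull-back on $\tilde H^{n-1}(X_t,\C)$ by the geometric monodromy along a large counterclockwise circle. Its semisimple part preserves the limit Hodge filtration $F$. The multiplicity of $\alpha$ in the spectrum is the dimension of its $\e(\alpha)$-eigenspace on $\Gr_F^{\lfloor n-\alpha\rfloor}$. The spectrum is unchanged by polynomial automorphisms of $\C^n$.

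\paragraph{Quasi-homogeneous polynomials.} Let $G(z_1,\dots,z_n)$ be quasi-homogeneous of degree $1$ for positive weights $w_i$, with an isolated singularity. We use the following results of Steenbrink \cite{St1,St2}. If the monomials $z^a$ form a basis of the Jacobian algebra, the forms $z^adz/dG$ give a basis of $\tilde H^{n-1}(G^{-1}(1))$ adapted to the Hodge filtration. The form $z^adz/dG$ has Hodge level $\lfloor n-\alpha\rfloor$ and eigenvalue $\e(\alpha)$, where $\alpha=\sum(a_i+1)w_i$. These numbers $\alpha$ are both the spectrum at infinity and the spectrum of the vanishing cohomology at $0$.

A polynomial of degree $d$ in one variable has the spectrum $1/d,\dots,(d-1)/d$, for which (\ref{conj}) is an equality.

\paragraph{Adding a square.} If $f$ is tame, so is $f+z_{n+1}^2$. By the Thom--Sebastiani theorem \cite{Sab,NS} its spectral numbers are the $\alpha_i+1/2$. Neither side of (\ref{conj}) changes, so it is enough to prove (ii) for $n=3$.

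\section{Polynomials in three variables}

In this section we compute the spectrum of a family of polynomials. We first check that they are tame. We then describe the degeneration at infinity, and finally we specialize to the example.

\smallskip
\noindent{\it Hypothesis 2.} Let $k,M\ge2$ be integers. Let $G(y,z)$ be quasi-homogeneous of degree $1$ for weights $0<w_1,w_2\le1/k$, with an isolated singularity, and suppose that $k\beta\notin\Z$ for all spectral numbers $\beta$ of $G$. We put
$$H=x^k+G(y,z),\qquad f=x+H^M.$$
The spectral numbers of $H$ are the $\beta+a/k$ with $0<a<k$, so none of them is an integer.

\subsection{Tameness}

\st{Lemma}{The polynomial $f$ is tame.}

\pf Suppose that $\grad f\to0$ along a sequence tending to infinity, and put $c=MH^{M-1}$. Then $ckx^{k-1}\to-1$ and $c\grad G\to0$, hence $\grad G=o(|x|^{k-1})$. Let $\rho=\max(|y|^{1/w_1},|z|^{1/w_2})$. By homogeneity there is a constant $C$ such that $|G|\le C\rho$, and $\|\grad G\|\ge C^{-1}\rho^{1-1/k}$ when $\rho\ge1$. It follows that $|x|\to\infty$ and $\rho=o(|x|^k)$. So $H\sim x^k$ and $c\to\infty$, which contradicts $ckx^{k-1}\to-1$. \esq

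\subsection{The degeneration at infinity}

\st{Proposition}{The spectrum of $f$ is the union, with multiplicities, of the two families
\begin{equation}\label{fam1}
\lfloor\alpha\rfloor+\frac{\{\alpha\}+j}{M},\qquad \alpha\ \text{in the spectrum of }H,\quad 0\le j<M,
\end{equation}
\begin{equation}\label{fam2}
\lfloor\beta\rfloor+\{k\beta\}+\frac jM,\qquad \beta\ \text{in the spectrum of }G,\quad 0<j<M.
\end{equation}}

The proof is in three steps.

\paragraph{Rescaling.} Consider the family of affine surfaces
$$Y_\eps=\{(u,y,z):\ (1-u^M)^k+G(y,z)=\eps u\}.$$
For $\eps=t^{1/M-k}$ the map
\begin{equation}\label{resc}
(u,y,z)\longmapsto\big(t(1-u^M),\ t^{kw_1}y,\ t^{kw_2}z\big)
\end{equation}
is an isomorphism from $Y_\eps$ to $X_t$. Indeed, at the image point $H=t^k\eps u=t^{1/M}u$, so that $f=t$, and this relation recovers $u$. After a finite base change, (\ref{resc}) is an isomorphism of algebraic families. Hence the limit MHS of $H^2(X_t)$ at $t=\infty$ is the limit MHS $H^2_{\lim}$ of $H^2(Y_\eps)$ at $\eps=0$.

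The automorphism
$$\tau(u,y,z)=\big(\e(1/M)u,\ \e(kw_1)y,\ \e(kw_2)z\big)$$
sends $Y_\eps$ to $Y_{\e(-1/M)\eps}$. When $t$ makes one turn, the map (\ref{resc}) is replaced by its composite with $\tau$. So the geometric monodromy of $f$ is parallel transport along an arc on which $\arg\eps$ varies by $2\pi(1/M-k)$, followed by $\tau$.

Give $u$ the weight $1/(kM)$. The leading form $(-1)^ku^{kM}+G$ of the equation of $Y_\eps$ does not depend on $\eps$ and has an isolated singularity. Near infinity, the closure of the family in weighted projective space is therefore locally a finite quotient of a smooth family with a smooth relative divisor. So there are no vanishing cycles at infinity. The singular points of $Y_0$ are the $M$ points $(\zeta,0,0)$ with $\zeta^M=1$, and the total space is smooth there. Since $H^3(Y_0)=0$, the vanishing cycle sequence \cite{St2,Sa2} is an exact sequence of MHS
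\begin{equation}\label{seq}
0\to H^2(Y_0)\to H^2_{\lim}\to\bigoplus_{\zeta^M=1}Q_\zeta\to0,
\end{equation}
where $Q_\zeta$ is the vanishing cohomology at $(\zeta,0,0)$. The operator $T$ acts on this sequence. It acts on $H^2(Y_0)$ by $\tau^*$, and it permutes the $Q_\zeta$ cyclically.

\paragraph{The vanishing part.} Near $(\zeta,0,0)$ choose a branch of $\log u$. In the coordinates
$$x'=u^{-1/k}(1-u^M),\qquad y'=u^{-w_1}y,\qquad z'=u^{-w_2}z$$
on the total space we have $\eps=H(x',y',z')$. So $Q_\zeta$ is the vanishing cohomology of $H$; let $T_H$ be its monodromy. The map $\tau^M$ fixes $x'$ and multiplies $y',z'$ by $\e(kMw_1),\e(kMw_2)$, hence it acts by $T_H^{kM}$. Therefore on $Q_\zeta$
$$T^M=T_H^{kM}\,T_H^{1-kM}=T_H.$$
In particular $T$ has finite order on $\bigoplus Q_\zeta$, and so preserves $F$ there. Its eigenvalues on $\Gr_F^p$ are all the $M$-th roots of the eigenvalues of $T_H$ on $\Gr_F^pQ_\zeta$. This gives the family (\ref{fam1}).

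\paragraph{The special fiber.} Let $D$ be a common denominator of $w_1,w_2$, and write $v\cdot(y,z)=(v^{Dw_1}y,v^{Dw_2}z)$. Consider the affine curves
$$A=\{G=-1\},\qquad A'=\{v^D+u^M=1\}.$$
Let $\tilde Y$ be the quotient of $A\times A'$ by the action $(a,v,u)\mapsto(\eta^{-k}\cdot a,\eta v,u)$ of the $D$-th roots of unity $\eta$. The map $(a,v,u)\mapsto(u,v^k\cdot a)$ induces a morphism $\tilde Y\to Y_0$, which is an isomorphism where $u^M\neq1$.

Over a small disc $|1-u^M|<\delta$ around $\zeta$, the surface $Y_0$ is contractible by homogeneity, while $\tilde Y$ retracts onto the quotient of the connected curve $A$. The element $\eta$ acts by $\eta^{-kD\beta}$ on a class in $H^1(A)$ of spectral number $\beta$. As $k\beta\notin\Z$, this quotient is rationally acyclic. By Mayer--Vietoris we obtain an isomorphism of MHS
$$H^2(Y_0)\simeq H^2(\tilde Y)=\big(H^1(A)\otimes H^1(A')\big)^{\rm inv}.$$
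The monomial basis of $H^1(A')$ has spectral numbers $\sigma=i/D+j/M$, with $0<i<D$ and $0<j<M$, and $\eta$ acts on it by $\eta^i$. The invariant tensors are thus those with $i/D=\{k\beta\}$. The map $\tau$ lifts to $(a,v,u)\mapsto(a,\e(1/D)v,\e(1/M)u)$, so it acts on such a tensor by $\e(\sigma)$. The Hodge level of the tensor is
$$\lfloor2-\beta\rfloor+\lfloor2-\sigma\rfloor=\big\lfloor3-(\lfloor\beta\rfloor+\sigma)\big\rfloor,$$
because $\beta\notin\Z$. Its spectral number is therefore $\lfloor\beta\rfloor+\sigma$. This gives the family (\ref{fam2}), and the proposition follows from (\ref{seq}). \esq

\subsection{Proof of part (ii) of the theorem}

Take $k=3$ and $G=y^3+z^4$. The spectra of $G$ and of $H$ are
$$\tfrac1{12}(7,10,11,13,14,17),\qquad \tfrac1{12}(11,14,15,15,17,18,18,19,21,21,22,25).$$
Hypothesis 2 holds. The proposition gives $\mu=12M+6(M-1)$ and $\alpha_1=3-\alpha_\mu=11/(12M)$, whence the stated value of $(\alpha_\mu-\alpha_1)/12$.

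For $l=\lfloor\alpha\rfloor$ and $\theta=\{\alpha\}$ we have
$$\sum_{j=0}^{M-1}\Big(l+\frac{\theta+j}M-\frac32\Big)^2=M(l-1)^2+(l-1)(2\theta-1)+\frac M{12}+\frac{(\theta-\frac12)^2-\frac1{12}}M.$$
Here $l=1$ except for $\alpha=11/12$ and $25/12$, and $\sum(\theta-\frac12)^2=5/6$. So the family (\ref{fam1}) contributes $3M-\frac53-\frac1{6M}$ to $\mu V(f)$.

The numbers $\lfloor\beta\rfloor+\{3\beta\}$ are $\frac34,\frac12,\frac34,\frac54,\frac32,\frac54$. So the family (\ref{fam2}) contributes $\frac34(M-1)+\frac{(M-1)(M-2)}{2M}$. The total is
$$\mu V(f)=\frac{51M^2-47M+10}{12M}=\frac{(3M-1)(17M-10)}{12M}.$$
Division by $\mu=6(3M-1)$ ends the proof. \esq

\noindent{\em Example.} For $M=2$ the numbers $24\alpha_i$ are
$$\begin{array}{l}11,23,24,26,27,27,29,30,30,30,30,31,33,33,34,\\ 38,39,39,41,42,42,42,42,43,45,45,46,48,49,61.\end{array}$$
The variance is $24/144$, whereas (\ref{conj}) asks for $25/144$.

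\section{Polynomials in two variables}

In this section $f(x,y)$ satisfies Hypothesis 1, and the notation of \S2 is no longer in use. We put
\begin{equation}\label{Phi}
R=\mu-6\sum_i(\alpha_i-1)^2,\qquad \Phi(\lambda)=\lambda\mu-R.
\end{equation}
Since $\alpha_\mu=2-\alpha_1$, inequality (\ref{conj}) says that $\Phi(\alpha_1)\ge0$. The first two subsections express $\mu$, $R$ and the spectrum in terms of the tree of roots of $f$. The next two prove the inequality.

\subsection{The tree of roots}

We work in the field of Puiseux series in decreasing powers of $x$. We denote by $\deg$ the largest exponent of a series, and ``Galois'' refers to the Galois group over $\C((1/x))$. Consider the following condition on the coordinates:
\begin{equation}\label{star}
\begin{array}{l}\text{the leading coefficient of $f$ in $y$ is constant, and}\\ \deg f(x,\gamma)\ge1\text{ for every root $\gamma$ of }f_y.\end{array}
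\end{equation}
It holds after a general linear change of coordinates. Indeed $f_x(x,\gamma)=\frac d{dx}f(x,\gamma)$, so if $\deg f(x,\gamma)<1$ the gradient would tend to $0$ along $\gamma$. Among all polynomial coordinate systems satisfying (\ref{star}) {\em we choose one for which $d=\deg_yf$ is minimal}. The roots $y_1,\dots,y_d$ of $f$ are distinct, $d\ge2$, and
\begin{equation}\label{mupolar}
\mu=\deg{\rm Res}_y(f_y,f_x)=\sum_\gamma\big(\deg f(x,\gamma)-1\big).
\end{equation}

\paragraph{Vertices and branches.} We use the tree of Kuo and Lu \cite{KL}. A {\em vertex} is a ball $B=\{\psi:\deg(\psi-\varphi)\le h\}$ which is the smallest one containing some pair of distinct roots. We take $\varphi$ with all exponents $>h$ and put
$$q=\sum_{i=1}^d\max\big(h,\deg(\varphi-y_i)\big).$$
The elements of $B$ are divided into classes by their coefficient of $x^h$. A class containing a root is a {\em branch} of $B$, and there are at least two branches.

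A ball or a branch containing $e\ge1$ roots of $f$ contains exactly $e-1$ roots of $f_y$ \cite{KL}. So some root $\gamma$ of $f_y$ lies in $B$ and in none of its branches. For such a root $\deg f(x,\gamma)=q$. Hence at every vertex
\begin{equation}\label{q}
q\ge1,\qquad q\ge dh.
\end{equation}

Let $\kappa$ be the number of Galois conjugates of $B$, and write $\kappa h=\ell/r$ in lowest terms, with $r>0$. The stabilizer of $B$ multiplies the coefficient of $x^h$ by the $r$-th roots of unity. We call the class with coefficient $0$ {\em central}. The orbit of a branch under the stabilizer has $\rho$ elements, where $\rho=1$ for the central branch and $\rho=r$ for the others. From now on vertices and branches are taken modulo the Galois action.

\paragraph{Edges.} A branch of $B$ containing $e\ge2$ roots defines a {\em bounded edge} $\eps$. It leaves $B$ and enters the smallest ball $B'$ containing these roots. We attach to it the integers
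$$e,\qquad\kappa_\eps=\rho\,\kappa(B)=\kappa(B'),\qquad k=\kappa_\eps(q-eh),\qquad g=\gcd(k,e),$$
and the numbers $N^+=\kappa_\eps q(B)>N^-=\kappa_\eps q(B')$. The value of $q-eh$ is the same at $B$ and at $B'$. It is the degree of $\prod(\varphi(B')-y_i)$, taken over the roots outside $B'$, which shows that $k$ is an integer. By (\ref{q}) and $e<d$ we have $k\ge1$.

The top vertex $B_0$ contains all the roots. It has $\kappa=1$ and $q_0=dh_0$, so $h_0>0$. We add an unbounded edge $\eps_0$ entering $B_0$, with $e=g=d$, $\kappa_{\eps_0}=1$, $k=0$ and $N^-=q_0$.

For a bounded edge $\eps$, let $\mu_\eps$ be the sum of the numbers $(e-1)(N^+-N^-)$ over $\eps$ and all edges below it. We follow each root of $f_y$ down the tree. Then (\ref{mupolar}) becomes
\begin{equation}\label{mu}
\mu=(d-1)(q_0-1)-\sum_{\eps\ \rm bounded}(e-1)(N^+-N^-).
\end{equation}
The same count for the $e-1$ roots $\gamma$ of $f_y$ in the branch $\eps$ gives
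\begin{equation}\label{W}
W_\eps:=(e-1)N^+-\mu_\eps=\kappa_\eps\sum_\gamma\deg f(x,\gamma)\ \ge\ \kappa_\eps(e-1).
\end{equation}

\st{Lemma}{If the branches of $B_0$ form a single orbit, then $r\ge2$ and $\ell\ge2$ at $B_0$.}

\pf Clearly $r\ge2$ and $d=re$. Suppose $\ell=1$. The series $\varphi$ is a polynomial, and replacing $y$ by $y-\varphi$ preserves (\ref{star}). Then, up to a constant factor, $f$ has the leading form $(y^r-cx)^e$ for the weights $(r,1)$, with $c\neq0$. So $f$ has degree $e<d$ in $x$, with constant leading coefficient.

Each branch at infinity of the curve $f_x=0$ has the form $y=\gamma(x)$ with $\deg\gamma=1/r$. If $\deg f(x,\gamma)<1$, then by (\ref{q}) one root $y_i$ is strictly closer to $\gamma$ than all the others. The derivatives $y_j'$ all have degree $1/r-1$. So the term $j=i$ dominates in $\sum_jy_j'\prod_{j'\ne j}(\gamma-y_{j'})$, and $f_x(x,\gamma)\neq0$, which is absurd. Thus $f$ has degree at least $r$ in $y$ along $\gamma$. Condition (\ref{star}) therefore holds with $x$ and $y$ exchanged, against the minimality of $d$. \esq

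\subsection{The spectrum as a sum over the edges}

\paragraph{Pairs and levels.} A {\em pair} on an edge is a pair of integers $(p,\delta)$ with $p\ge1$ and $\delta+kp\equiv0\pmod e$. Its {\em level} at $N$ is
$$\lambda(N)=\frac pe+\frac{\delta}{eN}.$$
Its levels at the two ends of the edge are $\lambda(N^\pm)$. Note that $\delta>0$ if and only if $p<e\lambda(N)$. If $\delta+kp=ep'$, the level at an end is $(p'+p\kappa_\eps h)/(\kappa_\eps q)$.

Fix a vertex $B$ containing $e_B$ roots. Let $e_*\ge0$ be the number of roots in the central class, and let $e_1,e_2,\dots$ be the numbers for the other orbits of branches. Then $e_B=e_*+r\sum e_i$. Put $m=r\kappa q=rk_B+\ell e_B$, where $k_B$ belongs to the edge entering $B$. All levels at $B$ lie in $\frac1m\Z$.

Given $\lambda\in\frac1m\Z$, define $c\in\{1,\dots,r\}$ by $\ell c\equiv m\lambda\pmod r$. The pairs of level $\lambda$ at $B$ correspond to the following values of $p$:
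\begin{equation}\label{adm}
\begin{array}{ll}c,\ c+r,\ c+2r,\dots&\text{on the entering edge and on the central edge,}\\ 1,\ 2,\ 3,\dots&\text{on the other edges leaving }B.\end{array}
\end{equation}
Let $n_\eps$ be the number of these pairs on $\eps$ which have $\delta>0$. We write $n_B(\lambda)$ for this number on the entering edge, and $\nu_B(\lambda)$ for the sum of the $n_\eps$ over the edges leaving $B$. Both are zero if $m\lambda\notin\Z$. We always have
\begin{equation}\label{sub}
n_B(\lambda)\ge\nu_B(\lambda).
\end{equation}
To see this, suppose $\nu_B\ge1$, so that $\lambda>0$. On the non-central edges $n_i<e_i\lambda$. Moreover $c+r(n_*-1)$ is $<e_*\lambda$ if $n_*\ge1$, and is $\le0$ if $n_*=0$ (we put $n_*=0$ if there is no central edge). Adding up, we get $c+r(\nu_B-1)<e_B\lambda$, which is (\ref{sub}).

\st{Lemma}{The multiplicity of $\alpha\in(0,1)$ in the spectrum is $\sum_B\big(n_B(\alpha)-\nu_B(\alpha)\big)$.}

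\pf We use the classical description of the fiber at infinity by Newton's algorithm \cite{Ne,CR}; the local analogue of the computation is in \cite{SSS}. Start from the weighted projective plane defined by $B_0$. The toric modifications attached to the successive Newton polygons of $f-t$ give a compactification on which $f$ is a morphism, toroidal over $\infty$. Since all $q$ are positive, the fiber over $\infty$ has one rational component $E_B$ of multiplicity $m$ for each vertex, and these components meet according to the bounded edges. The other boundary components are sections, one for each branch containing a single root. The initial form of $f$ along $E_B$ is, up to a constant,
$$F_B=\xi^{k_B}Y^{e_*}\prod_i(Y^r-c_i\xi^\ell)^{e_i},\qquad \xi=x^{1/\kappa},\quad Y=y-\varphi.$$
It is homogeneous of degree $m$ for the weights $(r,\ell)$, and $w=Y^r/\xi^\ell$ is a coordinate on $E_B$.

After base change and normalization the special fiber is a nodal curve $\Gamma=\bigcup\Gamma_B$, where $\Gamma_B$ is the smooth completion of $\{F_B=1\}\subset(\C^*)^2$. The monodromy acts on $\Gamma_B$ by $(\xi,Y)\mapsto(\e(r/m)\xi,\e(\ell/m)Y)$. It fixes the punctures of $X_t$. So the multiplicity of $\alpha$ is the dimension of the $\e(\alpha)$-eigenspace of $H^0(\Gamma,\omega_\Gamma)$.

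Filter $\omega_\Gamma$ by adding the $\Gamma_B$ one at a time, from the bottom of the tree. The graded piece at $B$ is the sheaf of forms on $\Gamma_B$ with simple poles allowed at the nodes over the edges leaving $B$. It has an $\e(\alpha)$-part only if $m\alpha\in\Z$. That part is a line bundle on $E_B$, whose rational sections are
$$P(w)\,w^{(c-e_*\alpha)/r}\prod_i(w-c_i)^{-e_i\alpha}\,\frac{dw}w,\qquad P\in\C(w).$$
Such a section is regular exactly when $P$ is a polynomial of degree $<n_B(\alpha)$ which vanishes to order at least $n_\eps$ at the point of each edge $\eps$ leaving $B$. So the line bundle has degree $n_B-\nu_B-1$, which is $\ge-1$ by (\ref{sub}). Its $H^1$ vanishes and its $H^0$ has dimension $n_B-\nu_B$. \esq

For each edge we put
$$\Psi_\eps(N)=(1-s)\sum_{p<e,\ \delta>0}s^{\lambda(N)}=\frac{1-s}{1-s^{1/N}}\sum_{p=1}^{e-1}s^{p/e+\theta_p/N},$$
where the first sum is over pairs, and $\theta_p\in(0,1]$ is congruent to $-kp/e$ modulo $1$. These expressions are familiar from the spectrum of Yomdin series \cite{Si,Sa3}. We also put
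$$P_\eps(N)=\Big(1-\frac1e\Big)N+\frac{e-g^2}{eN}.$$

\st{Proposition}{We have
\begin{equation}\label{sp}
\sum_is^{\alpha_i}=\Psi_{\eps_0}(q_0)-\Psi_{\eps_0}(1)-\sum_{\eps\ \rm bounded}\big(\Psi_\eps(N^+)-\Psi_\eps(N^-)\big),
\end{equation}
\begin{equation}\label{R}
R=(d-1)(q_0-1)\Big(\frac1d+\frac1{q_0}\Big)-\sum_{\eps\ \rm bounded}\big(P_\eps(N^+)-P_\eps(N^-)\big).
\end{equation}}

\pf Let $\Theta(s)$ be the right side of (\ref{sp}). Note that $\Psi_{\eps_0}(1)=\sum_{p=1}^{d-1}s^{1+p/d}$. By the lemma, (\ref{sp}) is correct in exponents $<1$.

We claim that for $\alpha>1$ the coefficient of $s^\alpha$ in $\Theta/(1-s)$ depends only on $\alpha$ modulo $1$. A vertex with $m\alpha\in\Z$ contributes the number of values $p<e_B$ in (\ref{adm}), minus the similar numbers for the edges leaving it. For the non-central edges these numbers are constant. If $e_*\ge1$, what remains is the number of $p\equiv c\pmod r$ in $[e_*,e_B)$, which is constant. If $e_*=0$, then $r$ divides $m$, and $c$ depends only on $\alpha$ modulo $1$. This proves the claim, so $\Theta$ is a finite sum of powers of $s$.

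We have $\theta_{e-p}=1-\theta_p$ unless both are $1$. Hence $s^2\Psi_\eps(N)(1/s)-\Psi_\eps(N)(s)$ does not depend on $N$, and $\Theta(s)=s^2\Theta(1/s)$. Thus (\ref{sp}) is also correct in exponents $>1$. Finally $\Theta(1)=\mu$ by (\ref{mu}), which settles the exponent $1$.

Now put $s=\exp(v)$. The term of index $p$ in $s^{-1}\Psi_\eps(N)$ is
$$\exp\Big(v\Big(\frac pe-\frac12+\frac{\theta_p-1/2}N\Big)\Big)\frac{\sinh(v/2)}{\sinh(v/2N)}.$$
At $v=0$ its value is $N$. Up to a term independent of $N$, its second derivative there is
$$N\Big(\Big(\frac pe-\frac12\Big)^2+\frac1{12}\Big)+\frac1N\Big(\theta_p^2-\theta_p+\frac16\Big).$$
The sum over $p$ is $\frac{(e-1)^2}{6e}N-\frac{e-g^2}{6eN}$. With (\ref{Phi}) this gives (\ref{R}). \esq

\subsection{Monotonicity along an edge}

For a bounded edge we put $C_\eps=\mu+\mu_\eps-(e-1)N^+$, and we put $C_{\eps_0}=1-d$.

\st{Key lemma}{Let $(p,\delta)$ be a pair on a bounded edge $\eps$.

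i) If $\delta\le0$, then $-\delta W_\eps+(p-1)\kappa_\eps k\ge e-g^2$.

ii) If $\delta>0$, then $\delta C_\eps+(p-1)\kappa_\eps k\ge e-g^2$.}

\pf i) For $\delta<0$ we use (\ref{W}). For $\delta=0$ the integer $e/g$ divides $p$. As $k\ge g$, we get $(p-1)k\ge e-g$.

ii) Let $\eps'$ enter a vertex $B$ and let $\eps$ leave it, with an orbit of size $\rho$. Let $i$ run over all the other orbits of branches of $B$, central or not, with sizes $\rho_i$ and with $e_i\ge1$ roots. The number $C_{\eps'}+(e_B-1)\kappa q$ is $\mu$ plus the sum of the numbers $\mu_\bullet$ of the edges leaving $B$. Applying (\ref{W}) to the edges other than $\eps$, we find
\begin{equation}\label{C}
C_\eps-C_{\eps'}\ \ge\ \kappa\Big((\rho-1)q+\sum_i\rho_i(q+e_i-1)\Big).
\end{equation}
In particular $C$ does not decrease down the tree. For a rational number $\omega$ put
$$k^\omega_\eps=k-e\kappa_\eps\omega=\kappa_\eps\big(q-e(h+\omega)\big).$$
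Then (\ref{C}) gives
\begin{equation}\label{Ck}
(C_\eps-k^\omega_\eps)-(C_{\eps'}-k^\omega_{\eps'})\ \ge\ \kappa\sum_i\rho_i\big(q+e_i-1-e_i(h+\omega)\big).
\end{equation}
By (\ref{q}), all terms on the right are nonnegative for $\omega=0$, and also for $\omega=1-h_0$.

Let $\eps_1$ be the first edge on the path from $B_0$ to the given edge $\eps$. We distinguish three cases, in which $r$ and $\ell$ refer to $B_0$. Recall that $\delta+kp$ is a positive multiple of $e$.

\smallskip
a) {\em The orbit of $\eps_1$ has size $1$.} Then $B_0$ has another orbit, of size $r$. For $\omega=0$ its term in (\ref{Ck}) is $\ell(d-e_i)+r(e_i-1)\ge d-1$. As $C_{\eps_0}-k^0_{\eps_0}=1-d$, we get $C_\eps\ge k\ge1$. Hence
$$\delta C_\eps+(p-1)k\ \ge\ \delta-1+pk\ \ge\ e-1.$$

b) {\em The orbit of $\eps_1$ has size $r\ge2$, and $B_0$ has another orbit.} Take $\omega=1-h_0$. Then $C_{\eps_0}-k^\omega_{\eps_0}=1-q_0$, and the other orbit contributes at least $q_0-1$ to (\ref{Ck}). So $C_\eps\ge k_\eps^\omega$. Since $r$ divides $\kappa_\eps$, the number $k^\omega_\eps$ is an integer congruent to $k$ modulo $e$.

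This integer is positive. Indeed, on $\eps_1$ it equals $d\ell-re(\eps_1)>0$. At a vertex with $h+\omega\ge0$ the quantity $q-e(h+\omega)$ does not decrease, and on an edge leaving a vertex with $h+\omega<0$ it exceeds $q$.

If $p=1$, we obtain $\delta C_\eps\ge\delta+k^\omega_\eps-1\ge e-1$. If $p\ge2$, then $(p-1)\kappa_\eps\ge p$, so $\delta C_\eps+(p-1)\kappa_\eps k\ge\delta+pk\ge e$.

\smallskip
c) {\em The orbit of $\eps_1$ is the only one.} By the lemma of \S3.1 the coprime integers $r$ and $\ell$ are at least $2$. So (\ref{C}) gives $C_{\eps_1}\ge1+e(\eps_1)(r\ell-r-\ell)>e(\eps_1)$. Hence $C_\eps>e$. \esq

\paragraph{The monotone quantity.} For a bounded edge $\eps$, let $R_\eps$ be the sum of the numbers $P(N^+)-P(N^-)$ over $\eps$ and all edges below it. We put
$$L_\eps(\lambda)=R_\eps-\lambda\mu_\eps,\qquad L_B=\sum_{\eps\ {\rm leaving}\ B}L_\eps,\qquad U(B)=\kappa(q-1)\Big(1-\frac hq\Big).$$
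By (\ref{q}) we have $U(B)\ge0$.

\st{Corollary}{Let $\eps$ go from $B$ to $B'$, with an orbit of size $\rho$. Let $(p,\delta)$ be a pair on $\eps$, with levels $\lambda^+$ at $B$ and $\lambda^-$ at $B'$. If $\delta\le0$, then
\begin{equation}\label{down}
L_\eps(\lambda^+)+(p-1)\rho\,U(B)\ \ge\ L_{B'}(\lambda^-)+(p-1)U(B').
\end{equation}
If $\delta>0$, then
\begin{equation}\label{up}
(\Phi-L_{B'})(\lambda^-)-(p-1)U(B')\ \ge\ (\Phi-L_\eps)(\lambda^+)-(p-1)\rho\,U(B).
\end{equation}}

\pf The function $U_\eps(N)=(N-\kappa_\eps)\big(1-\frac1e+\frac k{eN}\big)$ takes the values $\rho\,U(B)$ at $N^+$ and $U(B')$ at $N^-$. For a constant $Z$ consider
$$J_Z(N)=\lambda(N)\big(Z+(e-1)N\big)-P_\eps(N)-(p-1)U_\eps(N).$$
The terms linear in $N$ cancel, and
$$J_Z(N)={\rm const}+\frac{\delta Z+(p-1)\kappa_\eps k-(e-g^2)}{eN}.$$
The difference between the two sides of (\ref{down}) is $J_Z(N^-)-J_Z(N^+)$ for $Z=-W_\eps$. For (\ref{up}) it is the same expression with $Z=C_\eps$. Both are nonnegative by the key lemma. \esq

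\subsection{Proof of part (i) of the theorem}

\st{Proposition}{i) Let $\eps$ leave $B$, with an orbit of size $\rho$. If a pair $(p,\delta)$ on $\eps$ has $\delta\le0$ and level $\lambda$ at $B$, then $L_\eps(\lambda)\ge-(p-1)\rho\,U(B)$.

ii) If a pair $(p,\delta)$ on the edge entering $B$ has $\delta>0$ and level $\lambda$ at $B$, then $(\Phi-L_B)(\lambda)\ge(p-1)U(B)$.}

\pf We first note a consequence of (i) at a vertex $B$, for $\lambda\in\frac1m\Z$. On each edge leaving $B$, take the least $p$ in (\ref{adm}) for which $\delta\le0$. We get
\begin{equation}\label{side}
L_\eps(\lambda)\ \ge\ \begin{cases}-(c-1+rn_\eps)\,U(B)&\text{if $\eps$ is central,}\\ -rn_\eps\,U(B)&\text{otherwise,}\end{cases}
\end{equation}
and therefore
\begin{equation}\label{all}
L_B(\lambda)\ \ge\ -\big(c-1+r\nu_B(\lambda)\big)U(B).
\end{equation}

i) We argue by induction from the bottom of the tree. Let $B'$ be the lower end of $\eps$, and let $c,r,n_{B'},\nu_{B'}$ refer to $B'$ and to the level $\lambda^-$ of the pair there. By induction (\ref{all}) holds at $B'$; it is trivial if no edge leaves $B'$. Since $\delta\le0$, we have $p\ge c+rn_{B'}\ge c+r\nu_{B'}$ by (\ref{sub}). So the right side of (\ref{down}) is nonnegative, and (i) follows.

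ii) We argue by induction from the top. On $\eps_0$ we have $\delta\ge d$, so $\lambda\ge p/d+1/q_0$. By (\ref{mu}) and (\ref{R}),
\begin{align*}
(\Phi-L_{B_0})(\lambda)&=(d-1)(q_0-1)\Big(\lambda-\frac1d-\frac1{q_0}\Big)\\
&\ge(p-1)(q_0-1)\Big(1-\frac1d\Big)=(p-1)U(B_0).
\end{align*}
Now suppose that (ii) holds at $B$. Let $(p,\delta)$ be a pair with $\delta>0$ on an edge $\eps$ from $B$ to $B'$, and let $\lambda$ be its level at $B$. Then $\nu_B\ge n_\eps\ge1$. By (\ref{sub}), the value $c+r(\nu_B-1)$ in (\ref{adm}) gives a pair with positive $\delta$ on the edge entering $B$. Hence
$$(\Phi-L_B)(\lambda)\ \ge\ \big(c-1+r(\nu_B-1)\big)U(B).$$
We add the inequalities (\ref{side}) for the edges leaving $B$ other than $\eps$. This gives
$$(\Phi-L_\eps)(\lambda)\ \ge\ \begin{cases}\big(c-1+r(n_\eps-1)\big)U(B)&\text{if $\eps$ is central,}\\ r(n_\eps-1)\,U(B)&\text{otherwise.}\end{cases}$$
By (\ref{adm}) the right side is at least $(p-1)\rho\,U(B)$ in both cases. Now (\ref{up}) gives (ii) at $B'$. \esq

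We can now conclude. If $\alpha_1=1$, both sides of (\ref{conj}) vanish. If $\alpha_1<1$, the lemma of \S3.2 provides a vertex $B$ with $n_B(\alpha_1)>\nu_B(\alpha_1)$. So $p=c+r\nu_B(\alpha_1)$ gives a pair of level $\alpha_1$ with $\delta>0$ on the edge entering $B$. By part (ii) of the proposition and by (\ref{all}),
$$\Phi(\alpha_1)\ \ge\ (p-1)U(B)+L_B(\alpha_1)\ \ge\ 0.$$
This is (\ref{conj}). \esq

\subsection{Example: a weakly tame polynomial}

The proof above uses $q\ge1$, whereas the absence of vanishing cycles at infinity gives only $q>0$. The weaker condition is not sufficient. Let
$$f=xy+y^2+x^2y^3.$$
Its critical points are the origin and the three points given by $8y^3=-1$, $2xy^2=-1$. They are nondegenerate, so $\mu=4$. For large $t$, the substitution $w=1+2xy^2$ identifies $X_t$ with the part $y\ne0$ of the affine curve
$$w^2=1+4ty-4y^3.$$
So $X_t$ is an elliptic curve with three punctures, and $b_1(X_t)=4=\mu$. In two variables this equality means that $f$ has no critical point at infinity \cite{Du}, so $f$ is weakly tame.

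The monodromy fixes the punctures, which gives the spectral number $1$ twice. Put $y=t^{1/2}u$ and $w=t^{3/4}v$. The limit curve $v^2=4u-4u^3$ is smooth, and the monodromy multiplies $du/v$ by $\e(3/4)$. The spectrum is therefore $\frac34,1,1,\frac54$, and
$$V(f)=\frac1{32}\ <\ \frac1{24}=\frac{\alpha_4-\alpha_1}{12}.$$

\end{document}
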